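# Annealed ferromagnets with random degrees and a fixed number of edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the annealed Ising model on the configuration model with i.i.d. degrees conditioned on the number of edges, for every aperiodic degree law with finite mean. This includes the heavy-tailed laws, for which the unconditioned annealed partition function is infinite. Fixing the number of edges does not in general restore the quenched critical point $\coth\beta=\nu$, where $\nu$ is the mean forward degree. For *every* heavy-tailed law the critical point is $\coth\beta=\nu+\mathrm{Var}(D)/\langle D\rangle$. The transition is continuous, and in the ordered phase a positive fraction of the half-edges condenses on hubs. The critical exponents are those of *percolation*: they depend on the degree exponent $\tau$ for $\tau<4$, and equal $(\alpha,\boldsymbol\beta,\gamma,\delta)=(-1,1,1,2)$ when the third moment is finite. For light tails, either the critical point is the quenched one or the magnetization jumps, and both cases occur. For power laws we also locate the sharp finite-size threshold at which a single hub forms.

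---

Under an annealed average, a random graph adapts to the spins that it carries. It can acquire more edges, and it can move its edges from some vertices to others. Is the first effect the only one that shifts the critical temperature? And what is the annealed critical behavior of a scale-free network whose degrees fluctuate?

Can, Giardinà, Giberti and van der Hofstad [1,2] compared several annealed ensembles. They found the quenched critical point in two ensembles with a fixed number of edges, the combinatorial Erdős–Rényi graph cER and the configuration model CM(d) with prescribed degrees. They proposed that fixing this number is what restores the quenched value. For the configuration model CM(D) with i.i.d. degrees, they showed that heavy tails make the annealed partition function infinite. They concluded that annealing over the degrees removes the power-law universality classes of the quenched model [3,4] and leaves only the Curie–Weiss class. This left the annealed state of heavy-tailed random degrees undescribed.

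The divergence is due to a single variable, the number of edges. Here we fix it at its typical value and anneal everything else. The formulas of [1] remain valid for the ensembles treated there, but neither general rule extends to this one. Moving edges is enough to shift the critical point, and for heavy tails

> *the Curie–Weiss class disappears, and the exponents of percolation take its place.*

The graph ensemble that we use is known from the statistical mechanics of networks [5]. Its degrees follow the balls-in-boxes model, whose condensation is well understood [6]. Our starting point, a Gaussian integral for the sum over matchings, comes from the theory of spins on Feynman graphs [7]. Hubs have been seen in simulations of coevolving spins with degree-dependent energies [8], and the quenched Ising model has been studied on graphs forced into a condensed state [9]. In our model the ordinary Ising interaction creates the condensate. All proofs are in the Supplementary Material.

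**Model with a fixed number of edges.** Let $D$ have law $(p_k)_{k\ge0}$, finite mean $\mu$ and variance $V\le\infty$, and put $\nu=\langle D(D-1)\rangle/\mu$. We assume that the law is aperiodic, meaning that the differences of its support points have greatest common divisor 1. We call it *heavy-tailed* if $\langle e^{uD}\rangle=\infty$ for all $u>0$, and *light-tailed* otherwise.

Let $\ell=\ell_n$ be even with $\ell/n\to\mu$. Draw $D_1,\dots,D_n$ i.i.d., condition on $S_n=\sum_iD_i=\ell$, and match the half-edges uniformly. We denote this multigraph by cCM(D). For Poisson degrees it consists of $\ell/2$ independent uniform edges, which is the form of cER solved in [1].

The conditioning has probability $e^{-o(n)}$, so the empirical degree law still converges to $p$. The local limit is therefore the usual one, and the quenched critical point satisfies $\coth\beta_c^{\rm qu}=\nu$ [3,4]. Throughout, $\coth\beta=a$ is read as $\beta=\infty$ if $a\le1$, and as $\beta=0$ if $a=\infty$.

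For $\beta>0$ and $B\ge0$ let

$$H_n(\sigma)=\beta\sum_{(i,j)\in E}\sigma_i\sigma_j+B\sum_i\sigma_i,\qquad Z_n=\sum_\sigma e^{H_n(\sigma)}. \tag{1}$$

The annealed pressure is $\varphi=\lim_n\frac1n\log\langle Z_n\rangle$, where $\langle\cdot\rangle$ averages over both degrees and matching. The magnetization $M(\beta,B)$ is the right derivative of $\varphi$ in $B$. We write $M(\beta)=M(\beta,0)$ and $\beta_c=\inf\{\beta:M(\beta)>0\}$.

For every degree law as above,

$$\varphi(\beta,B)=\frac\mu2\log\cosh\beta+\max_{0\le h\le\beta}F(h),\qquad F(h)=\Lambda(h,B)-\frac\mu2\log Q(h), \tag{2}$$

where

$$Q(h)=1+(1+\coth\beta)\sinh^2h,\qquad \Lambda(h,B)=\min_{u\in\mathbb R}\log\big\langle e^{u(D-\mu)}\,2\cosh(B+hD)\big\rangle. \tag{3}$$

The critical point is given by

$$\coth\beta_c=\sup_{h>0}\Psi(h)-1,\qquad \Psi(h)=\frac{\exp\{\frac2\mu(\Lambda(h,0)-\log2)\}-1}{\sinh^2h}. \tag{4}$$

The pressure is unchanged if we condition the whole ensemble on being a simple graph, or on having all degrees at most $K_n$ with $K_n\to\infty$.

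Since (2) holds for every sequence $\ell_n$, it is also the pressure of CM(D) conditioned on $|S_n/n-\mu|\le\varepsilon_n$, for any $\varepsilon_n\to0$ (with $S_n$ even and the window nonempty). If $\varepsilon_n$ decays slowly, this window contains $S_n/n$ with probability tending to one.

**Models with heavy-tailed degrees.** Define

$$L(h)=\langle e^{-2hD}\rangle,\quad C(h)=\langle(\mu-D)e^{-2hD}\rangle,\quad g(h,B)=\frac12\log\frac{\mu e^{2B}+C(h)}{\langle De^{-2h(D-1)}\rangle}. \tag{5}$$

For every heavy-tailed law, $\Lambda(h,B)=\mu h+\log(e^B+e^{-B}L(h))$ for $h\ge0$. The equation

$$\tanh h=\tanh\beta\,\tanh g(h,B) \tag{6}$$

has at most one positive solution. Let $h^\star$ be this solution if it exists, and $0$ otherwise. Then $h^\star$ is the unique maximizer in (2), and

$$M(\beta,B)=\frac{e^{2B}-L(h^\star)}{e^{2B}+L(h^\star)}. \tag{7}$$

The spontaneous magnetization is continuous in $\beta$, and $\beta_c=\beta_*$, where

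$$\boxed{\ \coth\beta_*=\nu_*:=\nu+\frac{V}{\mu}\ } \tag{8}$$

No regularity of the tail is required. When $V<\infty$ and $\nu_*>1$, this critical point lies strictly below the quenched one. It is finite, for instance, when $\nu=1$, although the graph then has no giant component.

The shift is caused by condensation. Under the annealed measure, the fraction of vertices of degree $k$ converges in probability to $q_k$, where

$$q_k=p_k\,\frac{e^{2B}+e^{-2hk}}{e^{2B}+L(h)},\qquad \Delta:=\mu-\sum_kkq_k=\frac{C(h)}{e^{2B}+L(h)}, \tag{9}$$

evaluated at $h=h^\star$. The deficit $\Delta$ is positive exactly when $M$ is. Vertices of the minority spin lose $\Delta n$ half-edges, and these go to vertices of diverging degree. These statements also hold for simple graphs. In the multigraph with $p_k\sim ck^{-\tau}$ and $\tau>3$, one vertex takes the whole condensate: $\max_iD_i/n\to\Delta$ in probability whenever $\Delta>0$.

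**Models with light-tailed degrees.** For every light-tailed law,

$$\beta_*\le\beta_c\le\beta_c^{\rm qu}, \tag{10}$$

and the first inequality is strict when $\beta_*<\infty$. *If $\beta_c<\beta_c^{\rm qu}$, then $M(\beta)$ jumps at $\beta_c$.*

Both alternatives occur. Poisson degrees give $\beta_c=\beta_c^{\rm qu}$, in agreement with [1]. For the other alternative, take a heavy-tailed law with $1<\nu_*<\infty$ and condition it on $D\le K$. The critical points of these truncated laws converge to $\beta_*$ as $K\to\infty$. For all large $K$, their transition is therefore discontinuous and lies strictly below the quenched one. So fixing the number of edges can fail to restore the quenched critical point even on simple graphs of bounded degree.

**Percolation universality classes.** Consider a heavy-tailed law with $1<\nu_*<\infty$. We use the reduced temperature $t=\nu_*-\coth\beta\sim(\nu_*^2-1)(\beta-\beta_c)$, and we set

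$$\begin{aligned}s&=1,& b&=2\langle D^3\rangle/\mu-3\langle D^2\rangle+\mu^2&&\text{if }\langle D^3\rangle<\infty,\\ s&=\tau-3,& b&=2^{\tau-2}c\,\Gamma(2-\tau)/\mu&&\text{if }p_k\sim ck^{-\tau},\ 3<\tau<4.\end{aligned} \tag{11}$$

In both cases $b>0$. Let $\chi=\partial_BM(\beta,0^+)$ be the susceptibility, and let $\varphi_{\rm s}=\varphi(\beta,0)-\log2-\frac\mu2\log\cosh\beta$ be the singular part of the pressure. For $t<0$ we have $\varphi_{\rm s}=0$ and $\chi=1+\mu/|t|$. As $t\downarrow0$ or $B\downarrow0$,

$$M(\beta)\sim\mu\Big(\frac tb\Big)^{1/s},\quad M(\beta_c,B)\sim\mu\Big(\frac Bb\Big)^{1/(1+s)},\quad \chi\sim\frac\mu{st},\quad \varphi_{\rm s}\sim\frac{\mu s\,t}{2(2+s)}\Big(\frac tb\Big)^{2/s}. \tag{12}$$

With the convention $\varphi_{\rm s}\asymp t^{2-\alpha}$, the exponents compare as follows.

| Model | $\alpha$ | $\boldsymbol\beta$ | $\gamma$ | $\delta$ |
|---|---|---|---|---|
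| cCM(D), heavy tail, $\langle D^3\rangle<\infty$ | $-1$ | $1$ | $1$ | $2$ |
| cCM(D), $3<\tau<4$ | $\frac{\tau-5}{\tau-3}$ | $\frac1{\tau-3}$ | $1$ | $\tau-2$ |
| quenched and CM(d), $\tau>5$ [1,3] | $0$ | $\frac12$ | $1$ | $3$ |
| quenched and CM(d), $3<\tau<5$ [1,3] | $\frac{\tau-5}{\tau-3}$ | $\frac1{\tau-3}$ | $1$ | $\tau-2$ |

The first two rows are the exponents of percolation on scale-free networks [10]. The power-law classes thus survive for $3<\tau<4$. The first row covers $\tau>4$, as well as lognormal and stretched exponential tails.

At $\tau=4$ there is a logarithmic correction, $M(\beta)\sim\mu^2t/(2c\log(1/t))$. For $2<\tau<3$ we have $\beta_c=0$ and $M(\beta)\sim\mu(|b|\beta)^{1/(3-\tau)}$ as $\beta\downarrow0$, with $b$ given by the second formula in (11).

**Formation of the hub.** On a finite graph, the continuous transition begins with a jump. Consider the multigraph with $p_k\sim ck^{-\tau}$, $\tau>3$, $\nu_*>1$, $B=0$ and $\ell=\mu n+O(1)$. Let $\beta_n\to\beta_c$ with $n\varphi_{\rm s}(\beta_n)/\log n\to\lambda\in[0,\infty)$, and put

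$$\lambda_c=\min\Big\{\tau-3,\ \frac{2\tau-5}3\Big\}. \tag{13}$$

Then, in probability under the annealed measure,

$$\lambda<\lambda_c:\qquad \sum_i\sigma_i=O(\sqrt n),\qquad \max_iD_i=O(n^{1/(\tau-1)}), \tag{14}$$

$$\lambda>\lambda_c:\qquad \frac{|\sum_i\sigma_i|}{nM(\beta_n)}\to1,\qquad \frac{\max_iD_i}{nM(\beta_n)}\to\frac V\mu. \tag{15}$$

For $\tau>4$ the threshold is at $t^3\sim2(2\tau-5)b^2\log n/(\mu n)$. There the total spin jumps from order $\sqrt n$ to order $n^{2/3}(\log n)^{1/3}$. A similar competition between Gaussian fluctuations and one large excitation governs droplet formation and zero-range condensation [11]. We do not treat $\lambda=\lambda_c$.

---

# SUPPLEMENTARY MATERIAL

## I. Annealed pressure

Put $\epsilon=e^{-2\beta}$ and fix the degrees and the spins. Let $j$ be the number of half-edges at minus vertices, and let $T=\sum_iD_i\sigma_i=\ell-2j$.

By Wick's formula, as in [7], the sum of $\exp(\beta\sum_E\sigma_i\sigma_{i'})$ over the $(\ell-1)!!$ matchings equals $e^{\beta\ell/2}\,\mathbb E[X^{\ell-j}Y^j]$. Here $X$ and $Y$ are standard Gaussians with correlation $\epsilon$. Substituting $Y=wX$ and integrating out $X$ gives

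$$\mathbb E[X^{\ell-j}Y^j]=\frac{\ell!!}\pi(1-\epsilon^2)^{(\ell+1)/2}\int_{\mathbb R}\frac{w^j\,dw}{(1-2\epsilon w+w^2)^{\ell/2+1}}.$$

Set $w=\pm e^{-2h}$ on the two half-lines, and note that $\cosh2h-\epsilon=(1-\epsilon)Q(h)$. The average over matchings becomes

$$c_\ell(\cosh\beta)^{\ell/2}\int_{\mathbb R}e^{hT}Q(h)^{-\ell/2-1}\big[1+(-1)^jr(h)^{\ell/2+1}\big]\,dh, \tag{S1}$$

where

$$r(h)=\frac{\cosh2h-\epsilon}{\cosh2h+\epsilon},\qquad c_\ell=\frac{\ell!!\sqrt{\coth\beta}}{\pi(\ell-1)!!}\asymp\sqrt\ell .$$

The bracket lies in $[0,2]$ and tends to 1 uniformly on compact sets. We may therefore regard the annealed measure as a joint law of $h$, the degrees and the spins.

Summing $e^{hT+B\sum_i\sigma_i}$ over the spins and averaging over the degrees gives $e^{n\Lambda_n(h)}$, where

$$\Lambda_n(h)=\frac1n\log\Big\langle\prod_i2\cosh(B+hD_i)\Big\rangle .$$

To find its limit, put $v_k=2p_k\cosh(B+hk)$ and $f(u)=\log\sum_kv_ke^{u(k-\mu)}$. Let $f_K$ be the same function with the sum restricted to $k\le K$. We need the local form of Cramér's theorem (see also [6]):

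$$\frac1n\log\sum_{k_1+\dots+k_n=\ell}\ \prod_iv_{k_i}\longrightarrow\min f. \tag{S2}$$

The upper bound is Chernoff's inequality. For the lower bound, take $K$ so large that the truncated support is aperiodic and has points on both sides of $\mu$. Tilt the truncated weights to a probability law of mean $\ell/n$. The tilting parameters converge, so by the local limit theorem the sum equals $\ell$ with probability of order $n^{-1/2}$. The terms with all $k_i\le K$ thus have rate $\min f_K$.

Let $m=\lim_K\min f_K$. The sets $\{f_K\le m\}$ are nonempty, compact and nested, and a common point satisfies $f\le m$. Hence $\min f_K\uparrow\min f$, the minimum is attained, and (S2) follows.

For $v=p$ the minimum is $0$, by Jensen's inequality. So the conditioning has probability $e^{-o(n)}$, and $\Lambda_n(h)\to\Lambda(h,B)$. The convergence is locally uniform, because $|\Lambda_n'|\le\ell/n$.

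Next,

$$\tfrac12(\log Q)'(h)=\frac{\sinh2h}{\cosh2h-\epsilon} \tag{S3}$$

exceeds 1 for $h>\beta$. Hence $\Lambda_n-\frac\ell{2n}\log Q$ decreases strictly in $|h|$ for $|h|>\beta$, and so does $F$. Moreover $\Lambda(-h,B)\le\Lambda(h,B)$ for $h>0$, strictly so if $B>0$.

Since $Q^{-1}$ is integrable, Laplace's method applied to (S1) proves (2). It also shows that $h$ concentrates, exponentially in $n$, on the maximizers of $F$.

## II. Annealed simple graphs

We use the following known fact [12]. For every $K$ there are $N_K$ and $c_K>0$ such that an ordinary or bipartite configuration model with degrees at most $K$ and at least $N_K$ edges is simple with probability at least $c_K$.

Fix a degree sequence bounded by $K$. Sort the edges into the classes $++$, $+-$ and $--$. Call a pair (spins, matching) *good* if each class has at least $N_K$ edges.

Given the spins and the set of half-edges in $+-$ edges, $H_n$ is fixed. The three classes are then independent configuration models, one of them bipartite, and the graph is simple when all three are. So at least a fraction $c_K^3$ of the weight of good pairs comes from simple graphs.

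Every pair can be made good. Choose $3N_K$ pairs of half-edges at $6N_K$ distinct vertices, match each pair by one switching, and reset the spins of these vertices. This map changes $H_n$ by $O(1)$ and is at most $n^{O(1)}$-to-one. Consequently

$$\big\langle Z_n\mathbf 1\{\text{simple},\ \max_i D_i\le K\}\big\rangle\ge n^{-O(1)}\big\langle Z_n\mathbf 1\{\max_i D_i\le K\}\big\rangle .$$

By Section I, the rate of the right side is at least $\frac\mu2\log\cosh\beta+\min f_K-\frac\mu2\log Q(h)$, for every $h$. Letting $K\to\infty$ recovers (2). The opposite bound is trivial.

In the same way, the graph is simple with degrees at most $K_n$ with probability $e^{-o(n)}$. The conditioned models therefore have the same pressure. They also inherit every property that fails with exponentially small annealed probability.

## III. Annealed model with heavy tails

We begin with facts that hold for any degree law. If $D'$ is an independent copy of $D$, then $C(h)=\frac12\langle(D'-D)(e^{-2hD}-e^{-2hD'})\rangle$. Hence

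$$\frac{C(h)}h=\Big\langle(D-D')^2\int_0^1e^{-2h(zD+(1-z)D')}\,dz\Big\rangle. \tag{S4}$$

This is positive and decreasing in $h$, and it tends to $2V$ as $h\downarrow0$.

For $h\ge0$ put $\Lambda^*=\mu h+\log(e^B+e^{-B}L(h))$ and $F^*=\Lambda^*-\frac\mu2\log Q$. With $q$ as in (9),

$$f(-h+v)=\Lambda^*+\log\sum_kq_ke^{v(k-\mu)}. \tag{S5}$$

The mean of $q$ is $\mu-\Delta\le\mu$, so the last term is nonnegative for $v\le0$ by Jensen's inequality. Thus $f$ has a minimizer $u\ge-h$, and $F\le F^*$.

For a heavy-tailed law the last term in (S5) is infinite when $v>0$, because $q_k\ge p_k/2$. In that case $F=F^*$.

The key step is that $F^*$ is unimodal for every law. Differentiation gives $\partial_h\Lambda^*=\mu\tanh(h+g)$. For $0\le h<\beta$, the expression (S3) equals $\tanh(h+\xi(h))$, where

$$\xi(h)=\operatorname{atanh}\frac{\tanh h}{\tanh\beta},\qquad \xi'(h)=\frac{\sinh2\beta}{\cosh2\beta-\cosh2h}.$$

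Therefore

$$\partial_hF^*=\mu\big[\tanh(h+g)-\tanh(h+\xi)\big] \tag{S6}$$

on $(0,\beta)$, and $\partial_hF^*<0$ for $h\ge\beta$.

The function $\xi$ is strictly convex with $\xi(0)=0$. So $\xi(h)/h$ increases strictly from $\coth\beta$ to $\infty$ on $(0,\beta)$.

With $D^\star$ the size-biased degree,

$$g=B+\frac12\log\Big(1+\frac{e^{-2B}C(h)}\mu\Big)-\frac12\log\big\langle e^{-2h(D^\star-1)}\big\rangle. \tag{S7}$$

Each of the three terms, divided by $h$, is nonincreasing:

- For the first term this is clear.
- For the second, $h^{-1}\log(1+ah)$ increases in $a$ and decreases in $h$, and $a=e^{-2B}C(h)/(\mu h)$ decreases by (S4).
- The third term is concave and vanishes at $0$.

As $h\downarrow0$, the ratio $g/h$ tends to $\infty$ if $B>0$, and to $V/\mu+\nu=\nu_*$ if $B=0$.

It follows that $(g-\xi)/h$ is strictly decreasing. It has a zero exactly when $B>0$ or $\nu_*>\coth\beta$, and the equation $g=\xi$ is (6). Hence $F^*$ increases strictly on $[0,h^\star]$ and decreases strictly afterwards.

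Now let the law be heavy-tailed. The unique maximizer $h^\star$ is continuous in $(\beta,B)$. The envelope theorem gives $M=\partial_B\Lambda^*(h^\star,B)$, which is (7). This proves (8) and the continuity of the transition.

To identify the degrees, let $P_h$ make the pairs $(D_i,\sigma_i)$ i.i.d. with

$$P_h(k,+)=\frac{p_ke^{2B}}{e^{2B}+L},\qquad P_h(k,-)=\frac{p_ke^{-2hk}}{e^{2B}+L}.$$

Its degree marginal is $q$. By (S1), the annealed density on $h\ge0$ is proportional to

$$Q^{-1}e^{nF(h)+(\ell-\mu n)(h-\frac12\log Q)}\big[1+(-1)^jr^{\ell/2+1}\big]\,P_h(D,\sigma)\,\mathbf 1\{S_n=\ell\}. \tag{S8}$$

Negative $h$ is exponentially negligible when $B>0$, and is covered by spin-flip symmetry when $B=0$.

The function $h-\frac12\log Q$ is bounded on $h\ge0$, and by Section I the total mass of (S8) is $e^{nF(h^\star)+o(n)}$. Under $P_h$, Hoeffding's inequality makes deviations of each degree frequency from $q_k$ exponentially unlikely. Since $h$ concentrates at $h^\star$, this proves (9) with exponentially small error probability.

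## IV. Annealed critical point for general and light tails

We first relate $M(\beta)$ to the maximizers of $F$ at $B=0$.

Suppose that $h>0$ is a maximizer. Let $u\ge-h$ attain $\Lambda(h,B)$, and let $\tilde q_k\propto2p_ke^{uk}\cosh hk$. Convexity of $\log\cosh$ gives $\cosh(B+hk)\ge\cosh(hk)\,e^{B\tanh hk}$. By Jensen's inequality,

$$\Lambda(h,B)\ge\Lambda(h,0)+B(1-\tilde q_0)\tanh h.$$

Since $2e^{uk}\cosh hk\ge1$, we obtain

$$M(\beta)\ge\frac{1-p_0}{1+p_0}\tanh h. \tag{S9}$$

Suppose instead that $0$ is the only maximizer. Then the maximizers $h_B$ at field $B$ tend to $0$ as $B\downarrow0$. Because $\partial_B\Lambda_n\le B+h\ell/n$, we have $\varphi(\beta,B)-\varphi(\beta,0)\le B(B+\mu h_B)$. So $M(\beta)=0$.

Thus $M(\beta)>0$ exactly when $F(h)\ge F(0)$ for some $h>0$. This inequality is the same as $\Psi(h)\ge1+\coth\beta$, which proves (4).

For $\beta\le\beta_*$ and $h>0$, Section III gives

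$$F(h)\le F^*(h)<F^*(0)=F(0). \tag{S10}$$

Hence $\beta_c\ge\beta_*$ for every law.

Now let the tail be light. Jensen's inequality and the choice $u=0$ give

$$\langle\log\cosh hD\rangle\le\Lambda(h,0)-\log2\le\log\langle\cosh hD\rangle .$$

Both bounds are $\frac12\langle D^2\rangle h^2+O(h^4)$. So $\Psi(0^+)=\nu+1$, and $\beta_c\le\beta_c^{\rm qu}$.

If $\beta_c<\beta_1<\beta_c^{\rm qu}$, then $\Psi<1+\coth\beta_1$ on some interval $(0,h_0)$. For every $\beta\in(\beta_c,\beta_1]$ there is therefore a maximizer in $[h_0,\beta]$. By (S9), $M$ jumps at $\beta_c$.

Letting $\beta\downarrow\beta_c$ produces a positive maximizer at $\beta_c$ itself, so (S10) forces $\beta_c>\beta_*$. If instead $\beta_c=\beta_c^{\rm qu}$ and $\beta_*<\infty$, the same strict inequality follows from $V>0$.

For Poisson degrees, take $e^{-2u}=1+(\mu+1)\sinh^2h$ and put $x=e^u\sinh h$. Then

$$\langle e^{uD}\cosh hD\rangle=e^{\mu(\sqrt{1-\mu x^2}-1)}\cosh\mu x\le1 .$$

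Hence $\Psi\le\mu+1=\nu+1$, and $\beta_c=\beta_c^{\rm qu}$.

Finally, consider the truncations of a heavy-tailed law. We mark their quantities by $(K)$ and write $\mu_K\to\mu$ for their means. For $K\ge K_0$,

$$\Lambda^{(K)}(h,0)\ge\min_u\Big[\log\sum_{k\le K_0}2p_ke^{uk}\cosh hk-u\mu_K\Big].$$

For large $K_0$, the right side tends to $\min f_{K_0}$ as $K\to\infty$. Letting $K_0\to\infty$ gives $\liminf_K\Psi^{(K)}(h)\ge\Psi(h)$.

By (4) and (8), $\limsup_K\beta_c^{(K)}\le\beta_*$. Also $\beta_c^{(K)}\ge\beta_*^{(K)}\to\beta_*$. The quenched critical points of the truncations converge to $\beta_c^{\rm qu}>\beta_*$, so the transition is discontinuous for all large $K$.

## V. Annealed critical exponents

Write $m_i=\langle D^i\rangle$, and let $m_2<\infty$. Put

$$N(h)=\langle De^{-2hD}\rangle=\mu-2m_2h+R(h),\qquad R'(h)=2\langle D^2(1-e^{-2hD})\rangle .$$

We have $L'=-2N$, $C=\mu L-N$ and $g(h,0)=\frac12\log\frac{\mu+C}N-h$. Since $R'=o(1)$, expansion at $h=0$ gives

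$$\partial_hg(h,0)=\nu_*-\frac{R'(h)}\mu+2(3m_2-\mu^2)h+o(h). \tag{S11}$$

If $m_3<\infty$, then $R'\sim4m_3h$. In this case $m_3\ge m_2^2/\mu$ gives $b\ge V(2m_2-\mu^2)/\mu^2>0$.

For a power law, comparison of the sum with an integral gives

$$R'\sim2c(\tau-2)\Gamma(2-\tau)(2h)^{\tau-3}\quad(3<\tau<4),\qquad R'\sim4ch\log(1/h)\quad(\tau=4).$$

Define $\omega(h)=\nu_*-g(h,0)/h$. Integrating (S11) shows that $\omega(h)\sim bh^s$ in both cases of (11). For $\tau=4$ we get $\omega(h)\sim(2c/\mu)h\log(1/h)$, and we set $s=1$. In all three cases,

$$\nu_*-\partial_hg(h,0)\sim(1+s)\,\omega(h).$$

We also have $\xi'=\coth\beta+O(h^2)$ and $\partial_Bg=1+O(h)$. Equation (6) therefore becomes

$$t+\frac Bh\big(1+O(h)\big)=\omega(h)\big(1+o(1)\big). \tag{S12}$$

At $B=0$, integration of (S6) gives the Landau expansion

$$F(h)-F(0)=\mu h^2\Big[\frac t2(1+o(1))-\frac{\omega(h)}{2+s}(1+o(1))\Big]. \tag{S13}$$

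The errors vanish as $h\downarrow0$, uniformly for $\beta$ near $\beta_c$. When $m_3<\infty$, the leading nonlinear term is thus cubic rather than quartic.

By (7), $M=\tanh(B-\frac12\log L(h^\star))$, and $-\frac12\log L\sim\mu h$. The asymptotics now follow case by case.

- At $B=0$ and $t\downarrow0$, (S12) gives $\omega(h^\star)\sim t$. This yields $M(\beta)$, and (S13) yields $\varphi_{\rm s}$.
- At $t=0$, it gives $h^\star\omega(h^\star)\sim B$. This yields $M(\beta_c,B)$.
- For $t<0$, we get $h^\star/B\to1/|t|$, so $\chi=1+\mu/|t|$.
- For $t\downarrow0$, implicit differentiation gives $\partial_Bh^\star=\partial_Bg/(\xi'-\partial_hg)$. The denominator is $-t+(1+s)\omega(h^\star)(1+o(1))\sim st$, so $\chi\sim\mu/(st)$.

This proves (12) and the logarithmic correction at $\tau=4$.

For $2<\tau<3$ we have $\mu-N(h)\sim c|\Gamma(2-\tau)|(2h)^{\tau-2}\gg h$, so $g(h,0)\sim|b|h^{\tau-2}$. As $\beta\downarrow0$, (6) gives $h^\star\sim\beta g(h^\star,0)$, and hence $h^\star\sim(|b|\beta)^{1/(3-\tau)}$.

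## VI. Annealed hub and finite-size threshold

Let $p_k\sim ck^{-\tau}$ with $\tau>3$. We need the usual one-big-jump estimates, uniformly in $h,B\ge0$. They follow from $p_k/2\le q_k\le2p_k$. Below, $A$ denotes constants that do not depend on $h$ or $n$, and

$$x=\ell-n\sum_kkq_k=n\Delta(h)+\ell-\mu n .$$

We use two classical inequalities [13]. The Kolmogorov–Rogozin inequality gives

$$\sup_zP_h(S_m=z)\le A/\sqrt m. \tag{S14}$$

The Fuk–Nagaev inequality states that independent centered variables $Y_i$ of total variance $v$ satisfy

$$P\Big(\sum_i Y_i\ge a,\ \max_i Y_i\le y\Big)\le\Big(\frac{ev}{ay}\Big)^{a/y}.$$

Let $x\ge\sqrt n$ and fix an integer $J\ge1$. If $S_n=\ell$, then one half of the variables has centered sum at least $x/2$, and the other half must hit a prescribed value. Hence

$$P_h\big(S_n=\ell,\ \max_i D_i\le x/(2J)\big)\le A_Jn^{-1/2}(n/x^2)^J .$$

Also $P_h(S_n=\ell,\ D_1>x/(2J))\le\max_{k>x/(2J)}q_k\le A_Jx^{-\tau}$. By Chebyshev's inequality, the additional requirement $|D_1-x|>\delta x$ multiplies this bound by $An/(\delta x)^2$. In particular,

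$$P_h(S_n=\ell)\le A_J\big[nx^{-\tau}+n^{-1/2}(n/x^2)^J\big]. \tag{S15}$$

Conversely, let $x/\sqrt n\to\infty$. With probability tending to one, $n-1$ of the degrees are all below $x/2$ and their sum is within $x/2$ of $\ell-x$. Choosing the remaining degree to complete the sum gives $P_h(S_n=\ell)\ge nx^{-\tau}/A$.

Take $J$ large. For each $\kappa>0$ we conclude that, uniformly in $x\ge n^{1/2+\kappa}$,

$$P_h(S_n=\ell)\asymp nx^{-\tau},\qquad \frac{\max_iD_i}x\to1\ \text{ in probability under }P_h(\,\cdot\mid S_n=\ell). \tag{S16}$$

Together with (S8) and $h\to h^\star$, this proves $\max_iD_i/n\to\Delta$ whenever $\Delta>0$.

We turn to (14) and (15). By (S8) and $\ell=\mu n+O(1)$, a flip-symmetric event $\mathcal A$ has weight

$$\int_0^\infty Q^{-1}e^{n(F(h)-F(0))}P_h(\mathcal A,\ S_n=\ell)\,dh, \tag{S17}$$

up to a factor that is bounded above everywhere and bounded below on $h\le1$.

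The total weight is at least $1/(An)$. Indeed, since $\cosh\ge1$, the integrand for the sure event is at least $Q^{-\ell/2-1}P_0(S_n=\ell)/A$. On $h\le n^{-1/2}$ this is of order $n^{-1/2}$, by the local limit theorem.

Fix a small $\eta>0$. By (S13) and unimodality, the range $h>\eta$ has exponentially small weight. For $h\le\eta$ we have $\Delta(h)\asymp h$ and $F(h)-F(0)\le\mu\max(t,0)h^2$.

Put $\hat h=n^{-1/(2+s)}$ and $h_n=h^\star(\beta_n)$. The assumption on $\varphi_{\rm s}(\beta_n)$ gives $\max(t,0)\le\hat h^sn^{o(1)}$. If $\lambda>0$, it also gives $h_n=\hat h\,n^{o(1)}$.

Take $\kappa>0$ small and $\rho$ large, and split $[0,\eta]$ into three ranges. On the first two, the exponential in (S17) is bounded.

1. On $h\le\rho/\sqrt n$, the weight is at most $A\rho/n$, by (S14).
2. On $\rho/\sqrt n\le h\le\hat hn^{-\kappa}$, we use (S15) with $J=1$. Since $\tau>3$, the weight is at most
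$$A\int_{\rho/\sqrt n}^\infty\big[n^{1-\tau}h^{-\tau}+n^{-3/2}h^{-2}\big]\,dh\le\frac A{\rho n}.$$
3. On $\hat hn^{-\kappa}\le h\le\eta$, the integrand is of order $n^{1-\tau}h^{-\tau}e^{n(F(h)-F(0))}$, by (S16). The exponential is at most $n^{\lambda+o(1)}$, and $(n\hat h)^{1-\tau}=n^{-1-\lambda_c}$. So the weight is at most $n^{\lambda-\lambda_c-1+\kappa(\tau-1)+o(1)}$.

*The case $\lambda<\lambda_c$.* For small $\kappa$ the third range has weight $o(1/n)$, so $\sqrt n\,h$ is tight. For $h\le\rho/\sqrt n$, the mean spin under $P_h$ is at most $\mu h$. Apply Chebyshev's inequality to one half of the spins, and (S14) to the other half of the degrees. This gives

$$P_h\Big(\Big|\sum_i\sigma_i\Big|>y\sqrt n,\ S_n=\ell\Big)\le\frac{A(1+\rho^2)}{y^2\sqrt n}.$$

A union bound and (S14) give

$$P_h\big(\max_i D_i>yn^{1/(\tau-1)},\ S_n=\ell\big)\le\frac{Ay^{1-\tau}}{\sqrt n}.$$

Integrate over $h\le\rho/\sqrt n$, divide by the total weight, and let $y\to\infty$ and then $\rho\to\infty$. This proves (14).

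*The case $\lambda>\lambda_c$.* By (S13), locally uniformly in $z>0$,

$$\frac{F(zh_n)-F(0)}{\varphi_{\rm s}(\beta_n)}\longrightarrow\frac{(2+s)z^2-2z^{2+s}}s .$$

The limit has a strict maximum, equal to 1, at $z=1$. So for each $\delta>0$, the interval $|h/h_n-1|\le\delta$ has weight at least $n^{\lambda-\lambda_c-1-o(1)}$.

By unimodality, the complement of this interval has weight at most

$$O(1/n)+n^{\lambda-\lambda_c-1-\delta'+\kappa(\tau-1)+o(1)},$$

where $\delta'>0$ does not depend on $\kappa$. Taking $\kappa$ small shows that $h/h_n\to1$ in probability.

For such $h$, (S16) gives $\max_iD_i\sim n\Delta(h_n)\sim nVh_n$. Under $P_h$ the mean spin is asymptotic to $\mu h_n$. By Hoeffding's inequality, the total spin deviates from its mean by $\delta nh_n$ with probability at most $2e^{-\delta^2nh_n^2/2}$. This is negligible compared with $P_h(S_n=\ell)$. Since $M(\beta_n)\sim\mu h_n$, (15) follows.
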